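# The logic of all varieties of distributed knowledge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galimullin and Kuijer defined twelve varieties of distributed knowledge, determined which imply which, and left their axiomatisation open. We give a sound and complete finitary calculus for a language containing all twelve, together with their analogues for conversations of every ordinal length. We determine all implications between these operators: the four known linguistic classes are four levels of a strict hierarchy of order type $\omega_1+1$. We also prove decidability for conversations of limit length.

## 1. Introduction

### Setting

Fix a finite set $\mathcal A$ of agents and a countably infinite set of atoms. A *group* is a nonempty subset of $\mathcal A$. Let $\mathcal L_0$ be the basic epistemic language, with operators $K_a$ and duals $\hat K_a$. A *model* consists of a set $S$ of worlds, a valuation, and equivalence relations $\sim_a$, with classes $[s]_a$. A set of worlds is *definable* if it is the extension of an $\mathcal L_0$-formula.

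Following [GK], a *conversation* of length $\lambda$ for $G$ at $s$ is a sequence $(b_\nu,U_\nu)_{\nu<\lambda}$ of speakers $b_\nu\in G$ and definable sets $U_\nu$ such that
$$[s]_{b_\nu}\cap\bigcap_{\epsilon<\nu}U_\epsilon\subseteq U_\nu .$$
Its *outcome* is $O=\bigcap_{\nu<\lambda}U_\nu$. Agent $a$ *learns* $\varphi$ if $\varphi$ holds throughout $[s]_a\cap O$. Formulas are always evaluated in the original model.

The language $\mathcal L^*$ has the Boolean connectives and the following operators, nested freely, for $\lambda,\alpha\le\omega_1$ and $a\in G$.

- $D_G^{\lambda,\forall}\varphi$: in some conversation of length $\lambda$ for $G$, every member of $G$ learns $\varphi$.
- $D_G^{\lambda,\exists}\varphi$: in some such conversation, some member of $G$ learns $\varphi$.
- $B^\alpha_{a,G}\varphi$: in some conversation of length $\omega\cdot\alpha$ for $G$, agent $a$ learns $\varphi$.
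- $I_G\varphi$: the formula $\varphi$ holds throughout $\bigcap_{b\in G}[s]_b$. We identify $K_a$ with $I_{\{a\}}$.

Section 2 shows that lengths above $\omega_1$ add nothing, and that the twelve varieties of [GK] are the following, where $q\in\{\exists,\forall\}$.

| What is shared | Varieties | Operator |
|---|---|---|
| One formula each, simultaneously or in turn | 4 | $D_G^{\lvert G\rvert,q}$ |
| Sets of formulas, simultaneously or in $\omega$ steps | 4 | $D_G^{\omega,q}$ |
| Formulas, in any ordinal number of steps | 2 | $D_G^{\omega_1,q}$ |
| Non-linguistic information | 2 | $I_G$ |

### Previous results

The best previous classification is that of Galimullin and Kuijer [GK]. For targets $\varphi\in\mathcal L_0$, it arranges the twelve varieties in a chain of five classes:
$$D^{|G|,\forall}=D^{|G|,\exists}\ \Rightarrow\ D^{\omega,\forall}\ \Rightarrow\ D^{\omega,\exists}\ \Rightarrow\ D^{\omega_1,\forall}=D^{\omega_1,\exists}\ \Rightarrow\ I .$$
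The operator $I_G$ was axiomatised in [FHV, HM]. Axiomatising the other varieties is the problem left open in [GK].

The "full communication" notion, which agrees with the first class on $\mathcal L_0$-targets, was compared with $I_G$ in [HLM, Ge, Ro]. Recent axiomatic work such as [BDL] concerns intersection. Transfinite dialogues under other protocols appear in [Pa, Cr].

### New results

Fix a group $G$ of size $m\ge2$. For a countable $\lambda=\omega\alpha+n$ with $n$ finite, define the *heights*
$$h(\lambda,\forall)=\omega\alpha+\min(n,m),\qquad h(\lambda,\exists)=\omega\alpha+\min(n+1,m).$$
Put $h(\omega_1,q)=\omega_1$.

**Theorem 1 (hierarchy).** The implication $D_G^{\lambda,q}\varphi\to D_G^{\mu,q'}\varphi$ is valid

- (a) for all $\varphi\in\mathcal L_0$ if and only if $h(\lambda,q)\le h(\mu,q')$;
- (b) for all $\varphi\in\mathcal L^*$ if and only if $h(\lambda,q)\le h(\mu,q')$ and $(q,q')\ne(\exists,\forall)$.

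Each of these operators is strictly stronger than $I_G$.

The linguistic classes of [GK] are the heights $m$, $\omega$, $\omega+1$ and $\omega_1$. Our main theorem goes beyond implications and describes every valid law relating the operators.

**Theorem 2 (axiomatisation).** The finitary calculus of Section 2 is sound and complete for $\mathcal L^*$. Every satisfiable formula has a countable model.

**Theorem 3 (decidability).** Satisfiability is decidable for formulas in which every length $\lambda$ is a multiple of $\omega$. The only information needed about the ordinals is the order relation among $0$, $1$, $\omega_1$ and those $\alpha$ for which $B^\alpha$ or $D^{\omega\alpha,q}$ occurs. In particular, the joint logic of the eight varieties in the last three rows of the table is decidable.

We also obtain a correction. Propositions 4, 5 and 11 of [GK] equate $\exists$-varieties with $\forall$-varieties. Their proofs need $\varphi\in\mathcal L_0$, and the statements fail without this restriction.

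**Corollary 4.** On the language of [GK], in which $D_G$ may be nested, the twelve varieties give exactly seven different semantics.

Two questions remain open. We do not settle decidability for successor lengths, which include the single-formula varieties. Also, for the six varieties in the middle two rows, our derivations use the auxiliary boxes $B^\alpha_{a,G}$, and we do not give a calculus that avoids them. For the single-formula varieties we do give one.

## 2. Rounds and the calculus

The definable sets form a countable Boolean algebra, and hence a base for a topology. The closure $\operatorname{cl}Y$ is the intersection of the definable sets containing $Y$. Define
$$X^0_G(s)=S,\qquad X^\alpha_G(s)=\bigcap_{\gamma<\alpha}\bigcap_{b\in G}\operatorname{cl}\big([s]_b\cap X^\gamma_G(s)\big),\qquad R^\alpha_{a,G}(s)=[s]_a\cap X^\alpha_G(s).$$
We omit $G$ and $s$ when they are fixed. The sets $X^\alpha$ are closed, decrease with $\alpha$, and contain $\bigcap_{b\in G}[s]_b$.

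**Lemma 5.**

- (a) $X^\alpha$ is constant from some countable ordinal on.
- (b) Consider the sets $X^\alpha\cap U_1\cap\dots\cap U_n$, where each $U_i$ is definable and contains $R^\alpha_{b_i,G}(s)$ for some $b_i\in G$. Each is the outcome of a conversation of length $\omega\alpha+n$, and every outcome of that length contains one of them.

*Proof.* (a) If $X^{\alpha+1}\ne X^\alpha$, some definable set contains $X^{\alpha+1}$ but not $X^\alpha$. Different $\alpha$ require different sets. So $X^{\alpha+1}=X^\alpha$ for some countable $\alpha$, and the sequence is then constant.

(b) Call the steps $\omega\gamma+k$, for $k$ finite, *round* $\gamma$. In round $\gamma<\alpha$, let each $b\in G$ state every definable superset of $R^\gamma_{b,G}(s)$. By induction, the rounds before $\gamma$ have outcome $X^\gamma$, so these statements are allowed. Then append $U_1,\dots,U_n$.

For the converse we use the conditional statements of [GK]. Given a conversation and $\nu=\omega\gamma+k$, put
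$$U'_\nu=U_\nu\cup\Big(S\setminus\bigcap_{j<k}U_{\omega\gamma+j}\Big).$$
We show by induction on $\nu$ that $U'_\nu\supseteq R^\gamma_{b_\nu,G}(s)$ and $U_\nu\supseteq X^{\gamma+1}$. All statements from earlier rounds contain $X^\gamma$, which gives the first inclusion. Since $U'_\nu$ is definable, it then contains $X^{\gamma+1}$. The earlier statements of round $\gamma$ also contain $X^{\gamma+1}$, so $U_\nu$ does.

Thus the first $\omega\alpha$ statements contain $X^\alpha$. Replacing the last $n$ by their primed versions leaves their intersection unchanged. ∎

By Lemma 5, every length $\lambda\ge\omega_1$ has least outcome $X^{\omega_1}$. Length $\omega$ has least outcome $X^1$, as does simultaneous sharing of sets. A finite conversation can be replaced by one initially known statement per agent, by intersecting the sets $U_i$ with the same speaker. This justifies the table.

Lemma 5 also shows that $B^\alpha_{a,G}$ is the box of the relation $R^\alpha_{a,G}$. For $\delta=D_G^{\omega\alpha+n,\forall}\varphi$ and $\bar\psi\in\mathcal L_0^n$, put
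$$\delta[\bar\psi]=\bigwedge_{i=1}^n\bigvee_{b\in G}B^\alpha_{b,G}\psi_i\ \wedge\ \bigwedge_{a\in G}B^\alpha_{a,G}(\psi_1\wedge\dots\wedge\psi_n\to\varphi).$$
For the $\exists$-version, replace $\bigwedge_{a\in G}$ by $\bigvee_{a\in G}$. Then
$$s\models\delta\iff s\models\delta[\bar\psi]\text{ for some }\bar\psi\in\mathcal L_0^n. \tag{1}$$
We call $\alpha$ the *level* of $D^{\omega\alpha+n,q}$ and of $B^\alpha$.

Write $\gamma\prec\alpha$ if $\gamma<\alpha$ or $\gamma=\alpha=\omega_1$. This relation is transitive. A *box* $\Box$ is any $I_G$ or $B^\alpha_{a,G}$. *Contexts* are given by $\eta::=\sharp\mid\chi\to\eta\mid\Box\eta$, where $\chi$ is a formula, and $\eta(\varphi)$ is the result of putting $\varphi$ for $\sharp$.

**The calculus** has all tautologies, modus ponens, necessitation for boxes, and the following.

- **(A1)** Axioms K and T for every box, and axiom 5 for $I_G$ and $B^1_{a,G}$.
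- **(A2)** $I_G\varphi\to I_H\varphi$ and $B^\gamma_{a,G}\varphi\to B^\alpha_{a,H}\varphi$, for $G\subseteq H$ and $\gamma\le\alpha$.
- **(A3)** $B^\alpha_{a,G}\varphi\leftrightarrow K_a\varphi$, if $\alpha=0$ or $G=\{a\}$.
- **(A4)** $B^\alpha_{a,G}\varphi\to I_GB^\alpha_{a,G}\varphi$.
- **(A5)** $B^\gamma_{b,G}\psi\to B^\alpha_{a,G}\psi$, for $\gamma\prec\alpha$ and $\psi\in\mathcal L_0$.
- **(A6)** $\delta[\bar\psi]\to\delta$, for $\bar\psi\in\mathcal L_0^n$.
- **(R)** From $\eta(\neg\delta[\bar p])$ infer $\eta(\neg\delta)$, where $\bar p$ lists distinct atoms not occurring in $\eta$ or $\delta$.

Contexts are Goldblatt's device [Go]. Rule (R) and its use in Section 4 follow the pattern used for quantified announcements in [B+].

## 3. The representation theorem

A *pseudo-model* is a set $W$ with a valuation, equivalence relations $E_G$, and reflexive relations $R^\alpha_{a,G}$ for $a\in G$ and $\alpha\le\omega_1$. The relations $\sim_a=E_{\{a\}}$ interpret $\mathcal L_0$, and so determine $\operatorname{cl}$. We require:

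- **(P1)** $E_H\subseteq E_G$ and $R^\alpha_{a,H}\subseteq R^\gamma_{a,G}$, for $G\subseteq H$ and $\gamma\le\alpha$.
- **(P2)** $R^0_{a,G}=R^\alpha_{a,\{a\}}={\sim_a}$, and $R^1_{a,G}$ is an equivalence relation.
- **(P3)** If $wE_Gv$, then $R^\alpha_{a,G}(w)=R^\alpha_{a,G}(v)$.
- **(P4)** $R^\alpha_{a,G}(w)\subseteq\operatorname{cl}R^\gamma_{b,G}(w)$, for $a,b\in G$ and $\gamma\prec\alpha$.

By (P3) and reflexivity, $E_G\subseteq R^\alpha_{a,G}$. Boxes are interpreted by these relations, and the operators $D$ by (1). This is a recursion, first on the nesting depth of $D$ and then on length. Inductions on formulas below use the same order.

Every model is a pseudo-model, with $E_G=\bigcap_{b\in G}\sim_b$. For (P2), note that
$$t\in\operatorname{cl}[s]_b\iff s\text{ and }t\text{ agree on all }K_b\psi\text{ with }\psi\in\mathcal L_0. \tag{2}$$
Condition (P3) holds because $X^\alpha_G(s)$ depends only on the classes $[s]_b$ for $b\in G$. The case $\gamma=\omega_1$ of (P4) follows from Lemma 5(a). The remaining conditions follow directly from the recursion defining $X^\alpha$.

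Call a pseudo-model *bounded* if there is a countable $\kappa\ge1$ such that $R^\alpha_{a,G}=R^{\omega_1}_{a,G}$ for all $\alpha>\kappa$.

**Theorem 6.** Let $W$ be a countable bounded pseudo-model and $w_0\in W$. There are a countable model $M$, with countably many additional atoms, and a map $\pi:M\to W$ with $w_0$ in its range, such that
$$M,s\models\varphi\iff W,\pi s\models\varphi$$
for every $s$ and every $\varphi\in\mathcal L^*$ in the original atoms. Conversations in $M$ may use the additional atoms.

We unravel $W$ into a tree, as is usual for $I_G$. The difficulty is that the relations $R^\alpha$ of a model cannot be chosen: they are computed from its topology. We control that topology with the additional atoms.

### Step 1: the construction

Build a countable tree whose nodes $t$ have labels $\pi t\in W$. The root has label $w_0$. Every other node $t$ has a *link set* $L_t$ and a *group* $G_t\supseteq L_t$, which we also attach to the edge from $t$ to its parent. Put $G_{\rm root}=\emptyset$. A *sort* is an element of $\mathcal A\cup\{*\}$.

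Each node $r$ has three kinds of children.

- **Fillers.** There is one for each agent $a$, each $v\sim_a\pi r$, each family $(F_c)$ of finite subsets of $\mathbb N$ indexed by sorts, and each $n\in\mathbb N$. It has label $v$ and $L_t=G_t=\{a\}$.
- **Joint children.** There is one for each $H$ with $|H|\ge2$ and each $v\in E_H(\pi r)$. It has label $v$ and $L_t=G_t=H$.
- **Ranked children.** There is one for each $H$ with $|H|\ge2$ and each finite sequence $(a_i,\alpha_i,v_i,n_i)_{0\le i\le k}$ with
$$a_i\in H,\quad \alpha_i\in[1,\kappa]\cup\{\omega_1\},\quad \alpha_{i+1}\prec\alpha_i,\quad v_i\in R^{\alpha_i}_{a_i,H}(\pi r),\quad n_i\in\mathbb N.$$
It has label $v_k$, link set $\{a_k\}$, group $H$, and *rank* $\alpha_k$.

A ranked node $t'$ *extends* a ranked node $t$ if they have the same parent and group, and the sequence of $t$ is a proper initial segment of that of $t'$. So extensions are siblings.

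Choose an injective numbering $t\mapsto\#t\in\mathbb N$ such that $\#t'>\#t$ whenever $t'$ extends $t$, and the number of a filler exceeds all elements of its sets $F_c$. To do so, list each node after the finitely many nodes it extends, and choose sufficiently large increasing numbers.

The *position* $u(t)$ consists of a finite set $u_c(t)\subseteq\mathbb N$ for each sort $c$. If $c\in G_t$, it is inherited from the parent. Otherwise,
$$u_c(t)=\begin{cases}\{\#t\}\cup F_c&\text{if $t$ is a filler},\\ \{\#t\}\cup\{\#t'':t\text{ extends }t''\}&\text{if $t$ is ranked},\\ \{\#t\}&\text{if $t$ is joint or the root}.\end{cases}$$
In each of these three cases $\max u_c(t)=\#t$. Hence $u_*$ is injective, and

> **(F1)** $u_b(s)=u_b(t)$ if and only if every edge on the path from $s$ to $t$ has $b$ in its group.

The worlds of $M$ are the nodes. Put $s\sim_at$ if every edge on the path between them has $a$ in its link set. Original atoms are evaluated through $\pi$. An additional atom $e_{c,j}$ holds at $t$ if and only if $j\in u_c(t)$.

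The labels at the ends of an edge with link set $L$ are $E_L$-related. Together with the fillers and joint children, this gives

> **(F2)** $\pi$ maps $\bigcap_{b\in G}[s]_b$ onto $E_G(\pi s)$.

Regard positions as points in a product of Cantor spaces $2^{\mathbb N}$, one for each sort. Finite sets are dense in $2^{\mathbb N}$, and the number of a filler tends to infinity with its parameter $n$. Therefore

> **(F3)** If $v\sim_a\pi s$ and $\xi$ is a point of the product with $\xi_a=u_a(s)$, then $[s]_a$ contains nodes with label $v$ and position arbitrarily close to $\xi$.

### Step 2: the definable sets

A *rectangle* is a set
$$A\otimes C=\{t:\pi t\in A,\ u(t)\in C\},$$
where $A$ is definable in $W$ and $C=\prod_cC_c$ is a product of nonempty clopen sets.

The definable sets of $M$ are exactly the finite unions of rectangles. Indeed, by (F2) the map $\pi$ preserves the original $\mathcal L_0$-formulas, so rectangles are definable. Conversely, the finite unions of rectangles include the extensions of atoms and form a Boolean algebra. They are closed under $\hat K_a$, since (F2) and (F3) give
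$$\hat K_a(A\otimes C)=\{t:\pi t\in\hat K_aA,\ u_a(t)\in C_a\}.$$

In particular, $u$ is continuous. Since $u_*$ is injective, $M$ is Hausdorff.

From now on, $X^\alpha$ is computed in $M$, while $R^\alpha$ and $E_G$ refer to $W$. In Steps 3 and 4 we fix a node $s$ and a group $G$ with $|G|\ge2$.

### Step 3: ranked nodes survive

**Claim A.** A ranked child $t$ of $s$ with group $G$ and rank $\rho$ lies in $X^\beta$ for every $\beta\le\rho$.

*Proof.* We use induction on $\beta$, for all such $t$ at once. Let $\gamma<\beta$, let $b\in G$, and let $A\otimes C$ be a rectangle containing $t$. We must show that it meets $[s]_b\cap X^\gamma$.

Suppose $\gamma=0$. By (P4), $A$ contains some $v\sim_b\pi s$. Since $u_b(t)=u_b(s)$, we can apply (F3) with $\xi=u(t)$.

Suppose $\gamma\ge1$. Put $\gamma'=\gamma$ if $\rho$ is countable, and $\gamma'=\omega_1$ otherwise. Then $\gamma\le\gamma'\prec\rho$, so by (P4) the set $A$ contains some $v\in R^{\gamma'}_{b,G}(\pi s)$. Append $(b,\gamma',v,n)$ to the sequence of $t$, obtaining a node $t_n$. It lies in $[s]_b$, and in $X^\gamma$ by induction. Its position differs from that of $t$ only by the addition of $\#t_n$ in the sorts outside $G$. So $u(t_n)\to u(t)$, and $t_n\in A\otimes C$ for large $n$. ∎

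### Step 4: no wrong label survives

**Claim B.** If $a\in G$, $1\le\alpha\le\omega_1$ and $t\in[s]_a\cap X^\alpha$, then $\pi t\in R^\alpha_{a,G}(\pi s)$.

*Proof.* For $b\in G$, let $Y_b$ be the subtree reachable from $s$ along edges whose link set contains $b$ and whose group includes $G$. For each $c\in G$, the continuous map $u_c$ is constant on $[s]_c$, hence on its closure, and hence on $X^1$. So (F1) gives
$$[s]_b\cap X^1\subseteq Y_b .$$

Every edge of $Y_a$ is joint or ranked, so the labels at its ends are $R^1_{a,G}$-related. As $R^1_{a,G}$ is an equivalence relation, this proves the case $\alpha=1$.

For $\alpha\ge2$ we need two observations. Put $J=\bigcap_{b\in G}[s]_b$.

*(i) If $Y\subseteq Y_b$ and $x\in(\operatorname{cl}Y)\setminus Y$, then $x$ is ranked and $Y$ contains infinitely many extensions of $x$.*

The set $\{y:\#x\in u_*(y)\}$ is a neighbourhood of $x$. Since $M$ is Hausdorff, it contains infinitely many nodes of $Y$. The group of a filler is a singleton, so only the node of $Y_b$ nearest the root can be a filler. Any non-filler $y\ne x$ with $\#x\in u_*(y)$ extends $x$. This proves (i).

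*(ii) If $x$ is a ranked child of a node of $J$ and $x\in X^\beta$, where $1\le\beta\le\omega_1$, then $x$ has rank at least $\beta$.*

We use induction on $\beta$. Choose $b\in G\setminus L_x$, so that $x\notin[s]_b$. For $1\le\gamma<\beta$ we have $x\in\operatorname{cl}([s]_b\cap X^\gamma)$. By (i), some extension of $x$ lies in $X^\gamma$. By induction its rank is at least $\gamma$. Since $\gamma$ is countable, the rank of $x$ is greater than $\gamma$. All ranks are also greater than $0$, so (ii) follows.

Now let $\alpha\ge2$. If $t\in J$, then $\pi t\in E_G(\pi s)\subseteq R^\alpha_{a,G}(\pi s)$. So assume $t\notin J$.

Consider any $b\in G$ with $t\notin[s]_b$; there is at least one. Since $t\in\operatorname{cl}([s]_b\cap X^1)$, observation (i) shows that $t$ is ranked and that two of its extensions lie in $Y_b$. The path between them passes through the parent $r$ of $t$. Hence $r\in[s]_b$ and $G\subseteq G_t$.

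The path from $s$ to $r$ stays in $[s]_b$, so it avoids $t$. The path from $s$ to $t$ therefore ends with the edge from $r$ to $t$. It follows that every $c\in G$ with $t\in[s]_c$ satisfies $r\in[s]_c$ and $L_t=\{c\}$. Thus $r\in J$ and $L_t=\{a\}$.

By (ii), the rank $\rho$ of $t$ is at least $\alpha$. By (P1), (F2) and (P3),
$$\pi t\in R^\rho_{a,G_t}(\pi r)\subseteq R^\alpha_{a,G}(\pi r)=R^\alpha_{a,G}(\pi s).\qquad∎$$

### Step 5: truth is preserved

Let $s$, $G$ and $\alpha\le\omega_1$ now be arbitrary. Define $\xi$ by $\xi_c=u_c(s)$ for $c\in G$, and $\xi_c=\emptyset$ for all other sorts. For every $a\in G$:

> **(F4)** $\pi$ maps $[s]_a\cap X^\alpha$ into $R^\alpha_{a,G}(\pi s)$. Every $v\in R^\alpha_{a,G}(\pi s)$ is the label of nodes in $[s]_a\cap X^\alpha$ with position arbitrarily close to $\xi$.

If $\alpha=0$ or $|G|=1$, this follows from (F2) and (F3). Otherwise the first statement is Claim B. For the second, apply Claim A to the one-term sequences $(a,\rho,v,n)$, where $\rho=\alpha$ if $\alpha\le\kappa$ and $\rho=\omega_1$ otherwise.

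We prove Theorem 6 by induction on formulas. Boxes are handled by (F2) and (F4). Consider $\delta=D_G^{\omega\alpha+n,q}\varphi$. By (1) and induction, witnesses for $\delta$ at $\pi s$ are witnesses at $s$.

Conversely, let definable sets $U_1,\dots,U_n$ of $M$ witness $\delta$ at $s$. Write each $U_i$ as a finite union of rectangles $A\otimes C$. Let $A_i$ be the union of those $A$ for which $\xi\in C$. Then $A_i$ is definable in $W$. For all nodes $t$ with position sufficiently close to $\xi$,
$$t\in U_i\iff\pi t\in A_i\qquad(1\le i\le n).$$

By (F4) and induction, for each $a\in G$ and $v\in R^\alpha_{a,G}(\pi s)$ there is a node $t\in[s]_a\cap X^\alpha$ that agrees with $v$ on $\varphi$, and lies in $U_i$ exactly when $v\in A_i$. So every true boxed clause of $\delta[\bar U]$ at $s$ gives the corresponding clause of $\delta[\bar A]$ at $\pi s$. Hence $\delta$ holds at $\pi s$. This proves Theorem 6. ∎

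When only finitely many formulas matter, we can rename the atoms of $M$ by a bijection onto the original atoms that fixes the atoms of those formulas. So **a formula satisfiable in a countable bounded pseudo-model is satisfiable in a countable model.**

## 4. Proof of Theorem 2

**Soundness.** The axioms are valid by (P1)–(P4) and (1). Modus ponens and necessitation preserve validity.

For (R), suppose $\eta(\neg\delta)$ is false at $s$. By (1) and induction on $\eta$, some $\eta(\neg\delta[\bar\psi])$ is false at $s$. Change the valuation as follows. Keep the atoms of $\eta$ and $\delta$ fixed, give $p_i$ the old extension of $\psi_i$, and let the infinitely many remaining atoms enumerate the old extensions of all atoms.

The family of definable sets is unchanged, so every operator acts on sets of worlds as before. Hence $\eta(\neg\delta[\bar p])$ is false at $s$ in the new model.

**Completeness.** Suppose $\neg\varphi_0$ is not derivable. Choose a countable $\kappa\ge1$ such that all levels in $\varphi_0$ lie in $\Lambda=[0,\kappa]\cup\{\omega_1\}$. We work with the countably many formulas and contexts whose levels lie in $\Lambda$.

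A *theory* is a set of formulas that contains the derivable ones, is closed under modus ponens, and contains $\eta(\neg\delta)$ whenever it contains $\eta(\neg\delta[\bar\psi])$ for all $\bar\psi$. It is *consistent* if it omits $\bot$. By (R), the derivable formulas form a theory. If $\Theta$ is a theory, then so are
$$\Theta+\chi=\{\varphi:\chi\to\varphi\in\Theta\}\qquad\text{and}\qquad\Box^{-1}\Theta=\{\varphi:\Box\varphi\in\Theta\},$$
because contexts are closed under the corresponding operations. Moreover, $\Theta+\neg\chi$ is consistent if and only if $\chi\notin\Theta$.

Every consistent theory extends to a *complete* one, meaning a consistent theory that contains each formula or its negation. To see this, build an increasing $\omega$-chain of consistent theories, performing each of the following tasks once.

- For a formula, add it or its negation.
- For a pair $(\eta,\delta)$, if $\eta(\neg\delta)$ is absent from the current theory, then some $\eta(\neg\delta[\bar\psi])$ is absent. Add the negation of the latter.

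The union of the chain is a complete theory.

For each box, relate complete theories $\Gamma,\Delta$ when $\Box^{-1}\Gamma\subseteq\Delta$. If $\Box\varphi\notin\Gamma$, extending $\Box^{-1}\Gamma+\neg\varphi$ gives a successor that omits $\varphi$. Let $W$ be a countable set of complete theories that includes one containing $\varphi_0$ and is closed under a choice of such successors. Evaluate atoms by membership. Put $R^\alpha=R^{\omega_1}$ for $\alpha\notin\Lambda$.

Axioms (A1)–(A3) give reflexivity, the required equivalence relations, (P1) and (P2) in the standard way. If $\Gamma E_G\Delta$, then (A4) and symmetry show that $\Gamma$ and $\Delta$ contain the same formulas $B^\alpha_{a,G}\varphi$. This gives (P3).

Truth in $W$ coincides with membership, by induction on formulas. The box case uses the chosen successors. For the $D$ case, (A6) and the closure condition on theories show that $\delta\in\Gamma$ if and only if some $\delta[\bar\psi]\in\Gamma$.

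Now (A5) says that every definable superset of $R^\gamma_{b,G}(\Gamma)$ contains $R^\alpha_{a,G}(\Gamma)$, for $\gamma\prec\alpha$ in $\Lambda$. This is (P4) for those levels. It extends to all levels, because replacing ordinals above $\kappa$ by $\omega_1$ preserves $\prec$.

So $W$ is a countable bounded pseudo-model satisfying $\varphi_0$. By Theorem 6, $\varphi_0$ has a countable model. By soundness, this applies to every satisfiable formula. ∎

**The single-formula varieties.** For these, $\delta[\bar\psi]$ introduces only level-zero boxes, which we may write as $K_a$. Run the proof in the language with just the $K_a$ and the chosen operators $D_G^{|G|,q}$. The structure $W$ is then already a model, and (1) gives the intended semantics. Thus S5, (A6) and (R) axiomatise each of these four varieties in the original language of [GK].

## 5. Proofs of Theorem 1 and Corollary 4

Write $\forall_\lambda$ and $\exists_\lambda$ for $D_G^{\lambda,\forall}$ and $D_G^{\lambda,\exists}$.

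### The valid implications

Both operators are monotone in $\lambda$, since conversations can be padded. Also $\forall_\lambda\Rightarrow\exists_\lambda\Rightarrow I_G$.

In Lemma 5(b), sets $U_i$ with the same speaker can be merged. A listener also gains nothing from her own sets $U_i$. So, for arbitrary targets,
$$\forall_{\omega\alpha+n}\Leftrightarrow\forall_{\omega\alpha+\min(n,m)},\qquad \exists_{\omega\alpha+n}\Leftrightarrow\exists_{\omega\alpha+\min(n,m-1)},\qquad \forall_{\lambda+1}\Rightarrow\exists_\lambda .$$
For the last implication, take the final speaker as the listener. Since $h(\mu,\exists)=h(\mu+1,\forall)$ for countable $\mu$, these facts give every implication asserted in (b).

If $\varphi\in\mathcal L_0$, an agent who has learned $\varphi$ can state it. So $\exists_\lambda\varphi$ implies $\forall_{\lambda+1}\varphi$, where $\forall_{\omega_1+1}$ is equivalent to $\forall_{\omega_1}$. Hence on $\mathcal L_0$ the operator $D_G^{\lambda,q}$ is equivalent to $\forall_{h(\lambda,q)}$. This gives the implications in (a).

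### Separating the heights

By Theorem 6, it suffices to give finite bounded pseudo-models. In all of them, $E_H$ is the identity for $|H|\ge2$. We specify $R^\gamma_{c,H}$ only for such $H$, since (P2) fixes it for singletons. Atoms not mentioned are false everywhere.

In each example, (P1)–(P3) are immediate. Condition (P4) holds because, whenever $\gamma\prec\beta$, either $R^\gamma_{b,H}(w)$ is dense or $R^\beta_{a,H}(w)=\{w\}$.

For each countable height $h=\omega\alpha+n>0$, with $n\le m$, we make $\forall_hp$ true and $\forall_\lambda p$ false for all $\lambda<h$. We first choose a set $W$ and equivalence relations $\approx_c$. Then we let $R^\gamma_{c,H}$ be universal for $\gamma<\alpha$, equal to $\approx_c$ for $\gamma=\alpha$, and the identity for $\gamma>\alpha$. The relation $\sim_c$ is the one at level $0$.

*Case $n=0$.* Take $W=\{0,1\}$, with $p$ true only at $0$, and let each $\approx_c$ be the identity. Then $\forall_{\omega\alpha}p$ holds at $0$. At every lower level all relations are universal, so (1) shows that $\forall_\lambda p$ fails for $\lambda<\omega\alpha$.

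*Case $1\le n\le m$.* Take $W=\{0,1\}^n$, with an atom for each coordinate and with $p$ true only at $\mathbf 0$. Choose distinct $a_1,\dots,a_n\in G$. Let $\approx_{a_i}$ be agreement in coordinate $i$, and let the other relations $\approx_c$ be universal.

Then $\forall_{\omega\alpha+n}p$ holds at $\mathbf 0$, since each $a_i$ can state her coordinate. With only $n-1$ witnesses in (1), some $a_i$ is not among the chosen speakers. The $i$-th unit vector then satisfies every witness, and is considered possible by every member of $G\setminus\{a_i\}$. That set is nonempty, so $\forall_{\omega\alpha+n-1}p$ fails.

These examples separate all countable heights. They also separate $\omega_1$ from each countable height, because there is always a larger countable height.

To separate $I_G$, take $W=\{0,1\}$ with $p$ true only at $0$ and all $\sim_c$ and $R^\gamma_{c,H}$ universal. Then $I_Gp\wedge\neg\exists_{\omega_1}p$ holds at $0$.

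### No $\exists$-operator implies a $\forall$-operator on nested targets

Let $W=\{0,1\}^2$, with $p$ true at $(x,i)$ exactly when $i=1$. One agent $a\in G$ knows exactly $x$, and all other agents have the universal relation. Every class contains both a $p$-world and a $\neg p$-world. So the only definable sets are the Boolean combinations of $p$, and every class is dense.

For $w=(x,i)$, put $R^\gamma_{c,H}(w)=\{w\}$ if $x=1$ and $\gamma\ge2$. Otherwise put $R^\gamma_{c,H}(w)=[w]_c$.

Both $\forall_{\omega_1}p$ and $\exists_{\omega_1}p$ hold exactly at $(1,1)$. Let $\theta$ be the negation of either. At $(0,1)$ agent $a$ knows $\theta$, while $R^{\omega_1}_{b,G}(0,1)=W$ for $b\in G\setminus\{a\}$. So $\exists_0\theta\wedge\neg\forall_{\omega_1}\theta$ is satisfiable. By monotonicity, this completes the proof of Theorem 1. ∎

### Proof of Corollary 4

The table gives at most seven semantics, and Theorem 1(a) distinguishes five. The last example shows that $D_G\neg D_Gp$ distinguishes the two varieties of length $\omega_1$. It remains to distinguish the two single-formula semantics. Take $G=\{a,b\}$.

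Let $N=\mathbb N\cup\{\infty\}$. The worlds are all $(x,y,1)$ with $x,y\in N$, and all $(x,y,0)$ with $y\le x$. Agent $a$ knows exactly $x$, and every other agent knows exactly $y$. The atom $p$ says that the last coordinate is $1$. For each $j\in\mathbb N$, an atom $r_j$ says that $x=j$.

By Theorem 1(a), $D_Gp$ has the same extension in both semantics. It holds when $x<y$, because $b$ learns $p$ when $a$ states $r_x$. It fails when $y\le x$, because $I_Gp$ fails. So at $s=(\infty,\infty,1)$, agent $a$ knows $\neg D_Gp$.

The map $(x,y,i)\mapsto(\min(x,k),\min(y,k),i)$ sends each agent's classes onto her classes in the analogous model on $\{0,\dots,k\}$. It preserves $p$ and every $r_j$ with $j<k$, and hence all $\mathcal L_0$-formulas in these atoms. So every definable set containing $s$ contains $(k,\infty,1)$ for all large $k$.

These worlds lie in $[s]_b$ and satisfy $D_Gp$. Therefore $b$ cannot learn $\neg D_Gp$ in a finite conversation. At $s$, the formula $D_G\neg D_Gp$ is true under the $\exists$-semantics and false under the $\forall$-semantics. ∎

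## 6. Proof of Theorem 3

By (1) with $n=0$, we may eliminate the operators $D$ from the given formula $\varphi$. Let $\Sigma$ be its set of subformulas, and put $k=|\Sigma|$. Let $\Lambda$ consist of its levels together with $0,1,\omega_1$. A *$\Lambda$-structure* is defined like a pseudo-model, but with levels restricted to $\Lambda$.

We show that $\varphi$ is satisfiable if and only if it is satisfiable in a $\Lambda$-structure with at most $2^{k+2^k}$ worlds. This suffices. The definable sets of a finite structure can be computed, so (P1)–(P4) can be checked, and these conditions depend only on the order of $\Lambda$.

### From a model to a finite structure

We adapt the filtration used for products with S5; see [GS]. Take the ordinary canonical structure of maximal consistent sets in the $D$-free language with levels in $\Lambda$. By soundness, one of these sets contains $\varphi$. The structure satisfies (P1)–(P3), as in Section 4.

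Write $wZv$ if $w\cap\mathcal L_0=v\cap\mathcal L_0$. We need two facts.

- **(C1)** If $wZv$ and $w\sim_aw'$, there is $v'\sim_av$ with $w'Zv'$.
- **(C2)** If $wR^\alpha_{a,G}v$, $b\in G$ and $\gamma\prec\alpha$, there is $v'\in R^\gamma_{b,G}(w)$ with $vZv'$.

For (C1), the set $K_a^{-1}v\cup(w'\cap\mathcal L_0)$ is consistent. Otherwise $K_a\neg\psi\in v$ for some $\psi\in w'\cap\mathcal L_0$, and then $K_a\neg\psi\in w$, a contradiction. For (C2), inconsistency of $(B^\gamma_{b,G})^{-1}w\cup(v\cap\mathcal L_0)$ would give $B^\gamma_{b,G}\neg\psi\in w$ for some $\psi\in v\cap\mathcal L_0$. This contradicts (A5).

Put
$$Q(w)=\{v\cap\Sigma:vZw\},\qquad |w|=(w\cap\Sigma,\ Q(w)).$$
The worlds of the finite structure are the pairs $|w|$. Atoms in $\Sigma$ are evaluated by the first component, and other atoms are false. For a canonical relation $R$, let $\bar R=\{(|w|,|v|):wRv\}$. Define the new relations as follows.

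- $\tilde E_G$ is the transitive closure of $\bar E_G$.
- For $\alpha\le1$, $\tilde R^\alpha_{a,G}$ is the transitive closure of $\bar R^\alpha_{a,G}$.
- For $\alpha\ge2$, $\tilde R^\alpha_{a,G}$ is an $\tilde E_G$-step followed by an $\bar R^\alpha_{a,G}$-step.

The relations in the first two items are equivalence relations, and $\tilde E_G\subseteq\tilde R^1_{a,G}\subseteq\tilde R^0_{a,G}$. With the canonical inclusions, this gives (P1)–(P3).

For $\chi\in\Sigma$, we have $|w|\models\chi$ if and only if $\chi\in w$, by induction. Each new relation contains the image of the old one, so false boxes keep their witnesses. A true formula $I_G\chi$, $B^0_{a,G}\chi$ or $B^1_{a,G}\chi$ in $\Sigma$ is preserved along every step of its own relation, by S5. For $\alpha\ge2$, a true formula $B^\alpha_{a,G}\chi$ in $\Sigma$ is preserved along $\tilde E_G$ by (A4), and gives $\chi$ at the last step.

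To check (P4), we first show that equality of $Q$ is a bisimulation for the individual relations. It respects atoms. Suppose $Q(v)=Q(w)$ and $w\sim_aw'$. Since $v\cap\Sigma\in Q(w)$, there is $v_1Zw$ with $|v_1|=|v|$. By (C1), there is $v'\sim_av_1$ with $Q(v')=Q(w')$. This matches one $\bar E_{\{a\}}$-step, and iteration matches the transitive closure.

So worlds with the same $Q$ lie in the same definable sets. For $\alpha\ge2$, condition (P4) now follows from (C2) and (P3). For $\alpha=1$, (C2) shows that every $\bar R^1_{a,G}$-step from $x$ stays in $\operatorname{cl}[x]_b$. By (2), the relation $y\in\operatorname{cl}[x]_b$ is transitive, so the same holds for $\tilde R^1_{a,G}$.

### From a finite structure to a model

We extend a finite $\Lambda$-structure to a bounded pseudo-model. Let $\kappa$ be the largest countable member of $\Lambda$, and put $R^\alpha=R^{\omega_1}$ for $\alpha>\kappa$. Call $\alpha$ *missing* if $\alpha<\kappa$ and $\alpha\notin\Lambda$. For a missing $\alpha$, let $\beta$ be the largest member of $\Lambda$ below it, and put
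$$C=\bigcap_{b\in G}\operatorname{cl}R^\beta_{b,G}(x),\qquad R^\alpha_{a,G}(x)=R^\beta_{a,G}(x)\cap C .$$
By (P4), this set contains $R^{\beta'}_{a,G}(x)$ for every $\beta'\in\Lambda$ above $\beta$. Conditions (P1)–(P3) follow.

The structure is finite, so $C$ is clopen. Hence $\operatorname{cl}R^\alpha_{a,G}(x)=C$ for every $a\in G$. With (P1), this gives (P4) whenever its lower level is missing.

Suppose instead that the upper level $\alpha$ is missing and the lower level $\gamma$ lies in $\Lambda$. Then $\gamma\le\beta$, so
$$R^\alpha_{a,G}(x)\subseteq C\subseteq\operatorname{cl}R^\gamma_{b,G}(x).$$
All other cases of (P4) reduce to levels in $\Lambda$. Theorem 6 now gives a model of $\varphi$. ∎
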